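\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\OO{\mathcal O}
\newcommand\hO{\widehat{\mathcal O}}
\newcommand\hP{\widehat P}
\newcommand\tP{\tilde P}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\Fc{\mathfrak c}
\newcommand\zero{\mathbf 0}
\newcommand\one{\mathbf 1}
\DeclareMathOperator\relint{relint}
\DeclareMathOperator\dir{dir}

\title[Faces of marked poset polytopes]{Faces and combinatorial types in the continuous family of marked poset polytopes}
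\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fang, Fourier, Litza and Pegel attached to a marked poset a family of polyhedra parametrized by a hypercube, and found the vertices of its generic members. We determine the whole face lattice of every member, by writing all of them as projections of one marked order polyhedron. This proves two of their conjectures: every generic vertex survives at some vertex of the hypercube, and every regular marked poset is tame. We also find the maximal connected sets of parameters on which the combinatorial type is constant and the optimal bound for the number of types. Finally, we extend the Hibi--Li inequalities to the whole hypercube and determine which members are Ehrhart equivalent to the marked order polytope.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Motivation}
The order polytope and the chain polytope of a finite poset are related by Stanley's piecewise-linear transfer map \cite{Sta86}. Ardila, Bliem and Salazar \cite{ABS11} carried this picture over to marked posets, where it explains the relation between Gelfand--Tsetlin and Feigin--Fourier--Littelmann--Vinberg polytopes. Fang and Fourier \cite{FF16} then mixed order and chain coordinates to obtain marked chain-order polytopes.

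All these polytopes belong to one family, constructed by Fang, Fourier, Litza and Pegel \cite{FFLP}. If $\tP$ is the set of unmarked elements of a marked poset $(P,\lambda)$, the family has a member $\OO_t=\OO_t(P,\lambda)$ for each $t\in[0,1]^{\tP}$, and any two members are related by a transfer map $\theta_{t,t'}$. Three theorems about it are proved in \cite{FFLP}. For integral markings, the polytopes at the vertices of the hypercube are Ehrhart equivalent. The combinatorial type does not change within a relatively open face of the hypercube. For $t\in(0,1)^{\tP}$, the vertices of $\OO_t$ are those of a certain tropical subdivision.

The last theorem leaves open the faces of positive dimension and the parameters on the boundary. The faces for $t=\zero$ are described in \cite{JS14,Peg18}. For unmarked posets there are descriptions of the faces of chain-order polytopes of maximal ranked posets \cite{AFJ23}, and of the two-dimensional faces of chain polytopes \cite{FLM25}. Recently Fourier \cite{Fou26} proved the conjecture of Hibi and Li \cite{HL16} that face numbers increase from order to chain polytopes, together with its version for admissible marked chain-order polytopes. For the equality case see \cite{Fou26,Goe26}. These results concern vertices of the hypercube. Here we treat all faces and all parameters.

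\subsection*{Main results}
Split each unmarked element $p$ into two elements $p^-<p^+$. We show that $\OO_t$ is the image of the marked order polyhedron $\hO$ of this doubled poset under the linear map $y_p=X_{p^+}-t_pX_{p^-}$. Splitting nodes is a standard device for network flows, and for the chain polytope it gives essentially the extended formulation of Yannakakis \cite{Yan91}. The point is that the faces of $\hO$ which are preimages of faces of $\OO_t$ can be recognized locally.

Call a set $E$ of arcs of the doubled Hasse diagram \emph{realizable} if it is the set of tight inequalities at a point of $\hO$; Lemma~\ref{lem:real} is a combinatorial test for this. Call $E$ \emph{$t$-balanced} if, for every $p\in\tP$, it contains an arc into $p^-$ exactly when
\[
 \text{$t_p<1$ and $E$ contains $p^-\to p^+$,}\quad\text{or}\quad
 \text{$t_p>0$ and $E$ contains an arc out of $p^+$.}
\]

\begin{theorem*}
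For every $t\in[0,1]^{\tP}$, the non-empty faces of $\OO_t$ are in inclusion-reversing bijection with the realizable $t$-balanced sets $E$. The dimension of a face is the number of components of $E$ without a marked element, minus the number of $p\in\tP$ such that no arc of $E$ ends in $p^-$.
\end{theorem*}

The vertex theorem of \cite{FFLP} is the case of dimension zero and generic $t$. The description also settles Conjectures~5.4 and~7.2 of \cite{FFLP}, both in a stronger form. They are, respectively, the case of generic vertices in (1) and the case $t\in\{0,1\}^{\tP}$ in (2) below.

\begin{theorem*}
Let $t\in[0,1]^{\tP}$.
\begin{enumerate}
\item Every face of $\OO_t$ is mapped by $\theta_{t,u}$ onto a face of $\OO_u$ of the same dimension, for an explicit vertex $u$ of the hypercube.
\item If $(P,\lambda)$ is regular, the distinct defining inequalities of $\OO_t$ correspond bijectively to its facets.
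\end{enumerate}
\end{theorem*}

Every marked poset can be made regular without changing the affine types in the family. We may therefore use (2) to bring the second theorem of \cite{FFLP} into its exact form. We attach to each parameter an explicit normal form $\bar t\in\{0,\frac12,1\}^{\tP}$. Let $\rho$ be the number of unmarked elements that are reached from the marked ones by at least two saturated chains through unmarked elements. The bound in \cite{FFLP} for the number of combinatorial types is $3^\rho$.

\begin{theorem*}
Let $(P,\lambda)$ be regular. Two parameters $t,t'$ are joined by a path of constant combinatorial type if and only if $\theta_{t,t'}$ preserves faces, and this happens if and only if $\bar t=\bar t'$. For $\rho\ge1$ the family has at most $2\cdot3^{\rho-1}$ combinatorial types, and this bound is attained for every $\rho$.
\end{theorem*}

Parameters with different normal forms may still give combinatorially equivalent polytopes. We do not classify these coincidences, but we show that recognizing them is at least as hard as graph isomorphism.

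Our last results concern counting. The \emph{type} of a number in $[0,1]$ is the number itself if it is $0$ or $1$, and $*$ otherwise. We order types by $0<1<*$.

\begin{theorem*}
Suppose that all extremal elements of $P$ are marked.
\begin{enumerate}
\item Every face number of $\OO_t$ is weakly increasing in the type of every $t_p$.
\item If $\lambda$ is integral, $\OO_t$ has at most as many lattice points as $\OO_\zero$. Equality holds exactly when $\OO_t$ is a lattice translate of some $\OO_u$ with $u\in\{0,1\}^{\tP}$.
\end{enumerate}
\end{theorem*}

Part (1) extends \cite[Theorem~8.1]{Fou26} and uses the counting argument of that paper. Part (2) is a converse to the first theorem of \cite{FFLP}.

Section~\ref{sec:proj} constructs the projection, and Section~\ref{sec:faces} derives the face lattices. The two conjectures are proved in Sections~\ref{sec:vert} and~\ref{sec:facets}. Sections~\ref{sec:types}, \ref{sec:HL} and~\ref{sec:lattice} treat combinatorial types, face numbers and lattice points.

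\section{Marked Poset Polyhedra as Projections}\label{sec:proj}

\subsection{Notations}
For a polyhedron $Q$, we write $f_i(Q)$ for the number of $i$-dimensional faces and $\dir Q$ for the linear space parallel to its affine hull. Covering relations are written $p\prec q$.

Throughout, $(P,\lambda)$ is a \emph{marked poset}: $P$ is a finite poset, and $\lambda$ is a real order-preserving function on a subset $P^*$ containing all minimal elements. We call $(P,\lambda)$ \emph{bounded} if $P^*$ also contains all maximal elements. We put $\tP=P\setminus P^*$ and $n=|\tP|$. Every parameter $t\in[0,1]^{\tP}$ is extended by $t_a=0$ for $a\in P^*$.

\subsection{Definitions}

\begin{definition}\label{def:mpp}
A \emph{$t$-chain} is a chain $p_0\prec\dots\prec p_r\prec p_{r+1}=b$ with $r\ge0$, $t_{p_0}=0$, $t_{p_1},\dots,t_{p_r}>0$ and $t_b<1$. The \emph{marked poset polyhedron} $\OO_t$ consists of all $y\in\R^P$ that agree with $\lambda$ on $P^*$, satisfy $y_p\ge0$ whenever $t_p=1$, and satisfy
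\begin{equation}\label{eq:chain}
 (1-t_b)\sum_{i=0}^r w_i\,y_{p_i}\le y_b,\qquad w_i=t_{p_{i+1}}\cdots t_{p_r},
\end{equation}
for every $t$-chain.
\end{definition}

This is \cite[Definition~1.2]{FFLP} with repetitions removed. There \eqref{eq:chain} is imposed whenever $p_0$ is marked and $p_1,\dots,p_r$ are unmarked. For $t_b=1$ it reads $y_b\ge0$. Otherwise it depends only on the part of the chain that starts at the last $p_i$, $i\le r$, with $t_{p_i}=0$, and every $t$-chain arises in this way.

Thus $\OO_\zero$ is the marked order polyhedron, $\OO_\one$ is the marked chain polyhedron, and $t\in\{0,1\}^{\tP}$ gives the marked chain-order polyhedra. For $p\in\tP$ put $m_p(x)=\max_{q\prec p}x_q$.

\begin{theorem}[{\cite[Theorem~2.1]{FFLP}}]\label{thm:transfer}
Let $\varphi_t,\psi_t\colon\R^P\to\R^P$ fix the marked coordinates and satisfy
\[
 \varphi_t(x)_p=x_p-t_pm_p(x),\qquad \psi_t(y)_p=y_p+t_pm_p(\psi_t(y))\qquad(p\in\tP).
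\]
These maps are mutually inverse homeomorphisms, and $\varphi_t(\OO_\zero)=\OO_t$.
\end{theorem}

The \emph{transfer maps} are $\theta_{t,t'}=\varphi_{t'}\circ\psi_t$.

A marked poset is \emph{regular} \cite{Peg18} if, for every $p\prec q$ and all marked $a\ne a'$ with $a\le q$ and $p\le a'$, we have $\lambda(a)<\lambda(a')$. In that case $\lambda$ is strictly increasing, no marked element covers another, and each element has at most one marked upper cover and at most one marked lower cover. By \cite[Section~6]{FFLP}, every marked poset can be replaced by a regular one whose unmarked elements form a subset of $\tP$, so that $\OO_t$ is affinely isomorphic to the polyhedron of the restricted parameter for every $t$.

\subsection{Changing One Parameter}
Fix $p\in\tP$ and all parameters except $\tau=t_p$. Let $k_p(t)$ and $l_p(t)$ be the numbers of $t$-chains that end and start at $p$, respectively, when $\tau$ is set to $0$. Then $k_p(t)\ge1$, and
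\begin{equation}\label{eq:kl}
 k_p(t)=\sum_{q\prec p,\ t_q=0}1+\sum_{q\prec p,\ t_q>0}k_q(t),
 \qquad
 l_p(t)=0\iff t_q=1\text{ for all }q>p.
\end{equation}
Write points of $\R^P$ as $(z,y_p)$.

\begin{lemma}\label{lem:fibre}
There are a polyhedron $D$ and functions $L,U$, independent of $\tau$, with
\begin{equation}\label{eq:fibre}
 \OO_t=\{(z,y_p): z\in D,\ (1-\tau)L(z)\le y_p\le U(z)-\tau L(z)\}.
\end{equation}
Here $L$ is a maximum of $k_p(t)$ linear forms in the coordinates below $p$, and $U$ is a minimum of $l_p(t)$ linear forms in the coordinates above $p$, with $\min\varnothing=\infty$. If $k_p(t)=1$, the transfer maps that change only $\tau$ are linear. If $l_p(t)=1$, the polyhedra for $\tau=0$ and $\tau=1$ are linearly isomorphic.
\end{lemma}

\begin{proof}
For $\tau=0$, the chains ending at $p$ give $L\le y_p$, those starting at $p$ give $y_p\le U$, and the other conditions define $D$. Unfolding the recursion for $\psi_t$ shows that $L=m_p\circ\psi_t$. Hence the transfer map from $0$ to $\tau$ is $(z,y_p)\mapsto(z,y_p-\tau L(z))$. For the last assertion use $(z,y_p)\mapsto(z,U(z)-y_p)$, as in \cite[Proposition~2.8]{FFLP}.
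\end{proof}

\subsection{The Doubled Poset}
Let $\hP$ have two nodes $p^-,p^+$ for each $p\in\tP$, and one node $a=a^-=a^+$ for each $a\in P^*$. Its \emph{arcs} are the \emph{inner arcs} $e_p\colon p^-\to p^+$ for $p\in\tP$, and the arcs $q^+\to p^-$ for $q\prec p$. Directed paths define a partial order on $\hP$. For an arc $e\colon v\to v'$ put $\delta_e(X)=X_{v'}-X_v$, and let
\[
 A=\{X\in\R^{\hP}:X|_{P^*}=\lambda\},\qquad
 \hO=\{X\in A:\delta_e(X)\ge0\text{ for all arcs }e\}.
\]
A set $E$ of arcs is \emph{realizable} if $E=\{e:\delta_e(X)=0\}$ for some $X\in\hO$. These sets index the non-empty faces of $\hO$. The \emph{components} of $E$ are those of the undirected graph $(\hP,E)$, isolated nodes included. A component is \emph{free} if it contains no marked element. The direction space of the face indexed by $E$ consists of the functions that are constant on components and vanish outside the free ones.

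An \emph{$E$-walk} is a walk that may use all arcs forwards and the arcs of $E$ also backwards. It is \emph{strict} if it uses an arc outside $E$. The following is a form of the known description of the faces of marked order polyhedra \cite{JS14,Peg18}.

\begin{lemma}\label{lem:real}
A set $E$ is realizable if and only if no closed $E$-walk is strict and every $E$-walk from a marked $a$ to a marked $a'$ satisfies $\lambda(a)\le\lambda(a')$, with strict inequality if the walk is strict.
\end{lemma}

\begin{proof}
Necessity is clear. Conversely, no $E$-walk $W$ repeats an arc outside $E$, so the number $s(W)$ of its steps outside $E$ is bounded. Let $X_v$ be the maximum of $\lambda(a)+\varepsilon s(W)$ over all $E$-walks $W$ from a marked element $a$ to $v$. Such walks exist since minimal elements are marked. For small $\varepsilon>0$ we have $X\in A$. Moreover $\delta_e(X)=0$ for $e\in E$, and $\delta_e(X)\ge\varepsilon$ otherwise.
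\end{proof}

Define a linear map $\pi_t\colon\R^{\hP}\to\R^P$ by $\pi_t(X)_p=X_{p^+}-t_pX_{p^-}$. For $x\in\OO_\zero$ define $\hat x\in\hO$ by $\hat x_{p^+}=x_p$ and $\hat x_{p^-}=m_p(x)$ for $p\in\tP$.

\begin{proposition}\label{prop:proj}
We have $\pi_t(\hat x)=\varphi_t(x)$ and $\pi_t(\hO)=\OO_t$.
\end{proposition}

\begin{proof}
The first identity holds by definition, and with Theorem~\ref{thm:transfer} it gives $\pi_t(\hO)\supseteq\OO_t$. Let $X\in\hO$ and $y=\pi_t(X)$. If $t_p=1$, then $y_p=\delta_{e_p}(X)\ge0$. For a $t$-chain, the relations $t_{p_0}=0$, $w_it_{p_i}=w_{i-1}$ and $w_r=1$ give
\begin{equation}\label{eq:slack}
 y_b-(1-t_b)\sum_{i=0}^rw_iy_{p_i}
 =(X_{b^+}-X_{b^-})+(1-t_b)\sum_{i=0}^rw_i\bigl(X_{p_{i+1}^-}-X_{p_i^+}\bigr).
\end{equation}
The right side is non-negative, so $y\in\OO_t$.
\end{proof}

\section{Faces for Arbitrary Parameters}\label{sec:faces}

\subsection{Balanced Sets}
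A set $E$ of arcs \emph{enters} $p\in\tP$ if it contains an arc ending in $p^-$. It \emph{leaves} $p$ if it contains an arc starting in $p^+$. An unmarked element that $E$ does not enter is called \emph{idle}.

\begin{definition}
The set $E$ is \emph{$t$-balanced} if it enters exactly those $p\in\tP$ for which
\begin{equation}\label{eq:bal}
 (t_p<1\text{ and }e_p\in E)\quad\text{or}\quad(t_p>0\text{ and $E$ leaves $p$}).
\end{equation}
\end{definition}

For a non-empty face $F$ of $\OO_t$, the set $\widehat F=\hO\cap\pi_t^{-1}(F)$ is a face of $\hO$. Let $E(F)$ be the realizable set indexing it.

\begin{theorem}\label{thm:faces}
For every $t\in[0,1]^{\tP}$, the map $F\mapsto E(F)$ is an anti-isomorphism from the poset of non-empty faces of $\OO_t$ to the poset of realizable $t$-balanced sets. Moreover,
\[
 \dim F=\#\{\text{free components of }E(F)\}-\#\{\text{idle elements of }E(F)\}.
\]
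\end{theorem}

The proof rests on the following interpretation of \eqref{eq:bal}.

\begin{lemma}\label{lem:weights}
A set $E$ is $t$-balanced if and only if there are weights $\alpha_e>0$ for $e\in E$ and an affine function $h$ such that $\sum_{e\in E}\alpha_e\delta_e=h\circ\pi_t$ on $A$.
\end{lemma}

\begin{proof}
Give the arcs outside $E$ weight zero. For $p\in\tP$, let $I_p$ be the total weight of the arcs ending in $p^-$, let $J_p$ be that of the arcs starting in $p^+$, and put $\beta_p=\alpha_{e_p}$. In $\sum\alpha_e\delta_e$ the coefficients of $X_{p^-}$ and $X_{p^+}$ are $I_p-\beta_p$ and $\beta_p-J_p$. So $h$ exists if and only if the first is always $-t_p$ times the second, that is,
\begin{equation}\label{eq:flow}
 I_p=(1-t_p)\beta_p+t_pJ_p\qquad\text{for all }p\in\tP.
\end{equation}
The left side is positive exactly when $E$ enters $p$, and the right side exactly when \eqref{eq:bal} holds. Hence the existence of weights forces $E$ to be balanced.

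Conversely, let $E$ be balanced. Give weight $1$ to its inner arcs and to its arcs ending in marked elements. Then run through $\tP$ from top to bottom along a linear extension. When $p$ is reached, the right side of \eqref{eq:flow} is known. It is positive exactly when $E$ enters $p$, and in that case we divide it equally among the arcs of $E$ ending in $p^-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:faces}]
Write $F$ as the zero set in $\OO_t$ of an affine function $h$ that is non-negative on $\OO_t$. Then $h\circ\pi_t$ attains its minimum $0$ on $\hO$ exactly along $\widehat F$. Its linear part therefore lies in the relative interior of the inner normal cone at $\widehat F$, taken in $A$. This cone is generated by the linear parts of the $\delta_e$ with $e\in E(F)$. So $h\circ\pi_t$ is a strictly positive combination of these $\delta_e$, and $E(F)$ is balanced by Lemma~\ref{lem:weights}.

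Conversely, let $E$ be realizable and balanced, and take $h$ from the lemma. By Proposition~\ref{prop:proj}, $h$ is non-negative on $\OO_t$. It cuts out a face whose preimage is the face of $\hO$ indexed by $E$. Since $F=\pi_t(\widehat F)$, the first assertion follows.

Put $E=E(F)$. For the dimension formula we have to show that the dimension of $K=\dir\widehat F\cap\ker\pi_t$ is the number of idle elements. Each $Z\in K$ vanishes on $P^*$ and satisfies $Z_{p^+}=t_pZ_{p^-}$.

We claim that $Z_{p^-}=0$ whenever $E$ enters $p$, and argue by induction from the bottom. Choose an arc $q^+\to p^-$ in $E$, so that $Z_{p^-}=Z_{q^+}=t_qZ_{q^-}$. If $t_q=0$ we are done. Otherwise $q$ is unmarked and satisfies \eqref{eq:bal}. Then $E$ enters $q$, and $Z_{q^-}=0$ by induction.

Now let $p$ be idle, and let $Z^p$ have the value $1$ at $p^-$, the value $t_p$ at $p^+$, and $0$ elsewhere. No arc of $E$ ends in $p^-$. Since \eqref{eq:bal} fails, $e_p\in E$ forces $t_p=1$, and an arc of $E$ starting in $p^+$ forces $t_p=0$. Hence $Z^p\in K$. By the claim, these vectors form a basis of $K$.
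\end{proof}

\subsection{The Face Containing a Given Point}
For $x\in\OO_\zero$ put $T(x)=\{e:\delta_e(\hat x)=0\}$. This set enters every unmarked element, and it contains $e_p$ if and only if $x_p=m_p(x)$.

We \emph{prune} $T(x)$ as follows. Run through $\tP$ from top to bottom, and delete all arcs ending in $p^-$ if \eqref{eq:bal} fails for the current set. Later steps do not affect the condition at $p$, so the result $E_t(x)$ is $t$-balanced. By induction, no arc of a $t$-balanced subset of $T(x)$ is ever deleted. Thus $E_t(x)$ is the largest $t$-balanced subset of $T(x)$.

The next statement refines the test for tight inequalities in \cite[Proposition~2.10]{FFLP}.

\begin{proposition}\label{prop:prune}
If $\varphi_t(x)\in\relint F$, then $E(F)=E_t(x)$.
\end{proposition}

\begin{proof}
Since $\hat x\in\widehat F$, the balanced set $E(F)$ lies in $T(x)$, hence in $E_t(x)$. Apply Lemma~\ref{lem:weights} to $E_t(x)$. The resulting $h$ is non-negative on $\OO_t$ and vanishes at $\varphi_t(x)$, hence on $F$. So $\delta_e$ vanishes on $\widehat F$ for all $e\in E_t(x)$.
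\end{proof}

\section{Vertices and Degenerations}\label{sec:vert}

We first specialize Theorem~\ref{thm:faces} to dimension zero.

\begin{corollary}\label{cor:vert}
For any $t$ and any $x\in\OO_\zero$, the point $\varphi_t(x)$ is a vertex of $\OO_t$ if and only if every free component of $E_t(x)$ contains $p^-$ for an idle element $p$.
\end{corollary}

\begin{proof}
Let $p$ be idle. If $e_p\in E_t(x)$, then $t_p=1$ and $E_t(x)$ does not leave $p$. So the component of $p^-$ is $\{p^-\}$ or $\{p^-,p^+\}$. These components are free and distinct, and the dimension formula counts the remaining free ones.
\end{proof}

\begin{remark}
The vertices of the tropical subdivision of \cite{FFLP} are the points $x$ that are determined by the marking, their tight covering relations and their ties in the maxima $m_p$. Equivalently, $T(x)$ has no free component. Let $t\in(0,1)^{\tP}$. If $E_t(x)$ has an idle element, take a maximal one $p$. Then $p^+$ is isolated in both $E_t(x)$ and $T(x)$. If there is no idle element, then $E_t(x)=T(x)$. So Corollary~\ref{cor:vert} recovers \cite[Theorem~5.1]{FFLP}.
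\end{remark}

\begin{theorem}\label{thm:survive}
Let $F$ be a non-empty face of $\OO_t$. Define $u\in\{0,1\}^{\tP}$ by
\[
 u_p=\begin{cases}
 t_p&\text{if }t_p\in\{0,1\},\\
 0&\text{if $0<t_p<1$ and $e_p\in E(F)$},\\
 1&\text{if $0<t_p<1$ and $e_p\notin E(F)$}.
 \end{cases}
\]
Then $\theta_{t,u}(F)$ is a face of $\OO_u$ of the same dimension as $F$.
\end{theorem}

The degeneration map of \cite{FFLP} sends $F$ to the face whose relative interior contains $\theta_{t,u}(\relint F)$. Hence every vertex of a generic marked poset polyhedron degenerates to a vertex of some $\OO_u$, which proves \cite[Conjecture~5.4]{FFLP}. We look at an example before giving the proof.

\begin{example}
In \cite[Example~5.2]{FFLP}, the polytope $\OO_\zero$ is given by $0\le x_p,x_q\le3$ and $\max(2,x_p,x_q)\le x_r\le4$. Take $t_p=t_q=0$. For $x=(2,2,4)$, the three arcs into $r^-$ survive pruning exactly when $t_r>0$. For $x=(2,2,2)$ they survive exactly when $t_r<1$. If they survive, $\varphi_t(x)$ is a vertex. If not, $\{p^+\}$ and $\{q^+\}$ are free, and $\varphi_t(x)$ is interior to a face of dimension two. For $t_r=\frac12$, the theorem selects $u_r=1$ for the first point and $u_r=0$ for the second.
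\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:survive}]
Put $E=E(F)$. For sets with the same inner arcs as $E$, condition \eqref{eq:bal} means the same for $t$ and for $u$. Indeed, let $0<t_p<1$. If $e_p\in E$, both conditions hold. If $e_p\notin E$, both say that the set leaves $p$.

So $E$ is $u$-balanced, and by Theorem~\ref{thm:faces} it indexes a face $G$ of $\OO_u$ with $\dim G=\dim F$. Pruning never deletes inner arcs. Hence, if one of $E_t(x)$ and $E_u(x)$ equals $E$, the two prunings of $T(x)$ coincide. Proposition~\ref{prop:prune} now gives $\theta_{t,u}(\relint F)=\relint G$, and we take closures.
\end{proof}

\section{Facets and Tameness}\label{sec:facets}

A marked poset is \emph{tame} if the inequalities of Definition~\ref{def:mpp} correspond bijectively to the facets of $\OO_t$ for all $t\in\{0,1\}^{\tP}$. (A covering relation between two marked elements counts here as a redundant inequality.) It is observed in \cite[Section~7]{FFLP} that tame marked posets are regular, and the converse is conjectured. For regular marked posets, the required correspondence is proved in \cite{Peg18} for $t=\zero$, and in \cite{FFLP} for $t=\one$ and for ranked marked posets. For admissible partitions it is stated in \cite[Proposition~4.5]{FF16}.

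For a $t$-chain $\Fc\colon p_0\prec\dots\prec p_{r+1}=b$, let $E(\Fc)$ consist of the arcs $p_i^+\to p_{i+1}^-$ for $0\le i\le r$, together with $e_b$ if $b$ is unmarked.

\begin{theorem}\label{thm:facets}
Let $(P,\lambda)$ be regular and $t\in[0,1]^{\tP}$. Then $\dim\OO_t=n$, and the inequalities of Definition~\ref{def:mpp} correspond bijectively to the facets. The facet $y_p=0$ is indexed by $\{e_p\}$, and the facet of a $t$-chain $\Fc$ by $E(\Fc)$. In particular $(P,\lambda)$ is tame, so \cite[Conjecture~7.2]{FFLP} holds.
\end{theorem}

\begin{proof}
The sets $\varnothing$, $\{e_p\}$ with $t_p=1$, and $E(\Fc)$ are $t$-balanced and pairwise distinct. We check with Lemma~\ref{lem:real} that they are realizable. For the first two kinds, every step of a walk along a non-inner arc goes up in $P$, and only $e_p$ can be reversed. The conditions hold because $\lambda$ is strictly increasing.

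For $E=E(\Fc)$, the components with more than one node are
\[
 K_i=\{p_i^+,p_{i+1}^-\}\quad(0\le i<r),\qquad K_r=\{p_r^+,b^-,b^+\}.
\]
Each $K_i$ is an interval of $\hP$, and all arcs inside it belong to $E$. For $i<j$, all of $K_i$ lies below all of $K_j$. Outside these sets an $E$-walk moves forwards. So once it leaves $K_i$, it can only meet sets $K_j$ with $j>i$. In particular, no closed $E$-walk is strict.

Consider an $E$-walk from a marked $a$ to a marked $a'\ne a$. If it avoids all $K_i$, then $a<a'$, so $\lambda(a)<\lambda(a')$. Otherwise let $K_i$ be the first and $K_j$ the last of these sets that it meets. Then $a\le p_{i+1}$ and $p_i\le p_j\le a'$. Regularity, applied to $p_i\prec p_{i+1}$, gives $\lambda(a)<\lambda(a')$ again. Thus $E$ is realizable.

The empty set indexes $\OO_t$ itself, so $\dim\OO_t=2n-n=n$. Each of the other sets $E$ is a forest with at most one marked element per component, so it has $2n-|E|$ free components. It enters exactly $|E|-1$ unmarked elements. Its face therefore has dimension
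\[
 (2n-|E|)-(n-|E|+1)=n-1.
\]
By \eqref{eq:slack}, or by $y_p=\delta_{e_p}(X)$, this is the face cut out by the corresponding inequality. So the defining inequalities give distinct facets, and there can be no others.
\end{proof}

Let $N(t)$ be the number of facets of $\OO_t$.

\begin{corollary}\label{cor:N}
Let $(P,\lambda)$ be regular and $p\in\tP$, and put $k=k_p(t)$, $l=l_p(t)$. Up to a summand independent of $t_p$, the number $N(t)$ equals
\[
 k+l,\qquad 1+kl,\qquad k+kl
\]
for $t_p$ of type $0$, $1$, $*$, respectively. The changes of type $0\to1$, $1\to*$ and $0\to*$ thus add $(k-1)(l-1)$, $k-1$ and $(k-1)l$ facets.
\end{corollary}

\begin{proof}
There are $k$ chains ending at $p$ if $t_p<1$, there are $l$ starting at $p$ if $t_p=0$, and there are $kl$ passing through $p$ if $t_p>0$. For $t_p=1$ we also have $y_p\ge0$.
\end{proof}

\section{Combinatorial Types}\label{sec:types}

In this section $(P,\lambda)$ is regular. We say that $\theta_{t,t'}$ \emph{preserves faces} if the faces of $\OO_{t'}$ are exactly the images of the faces of $\OO_t$. Equivalently, it matches up their relative interiors.

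\subsection{Normal Forms}
By \eqref{eq:kl}, the number $k_p(t)$ depends only on the parameters below $p$, and it does not increase when parameters are set to zero. Furthermore, changing a parameter $t_q$ with $k_q(t)=1$ changes none of the numbers $k_p$.

\begin{definition}
Obtain $t^\flat$ from $t$ by replacing each $t_p\in(0,1)$ by $0$ if $l_p(t)=0$, and by $\frac12$ otherwise. The \emph{normal form} $\bar t$ is obtained from $t^\flat$ by setting to zero all coordinates with $k_p(t^\flat)=1$.
\end{definition}

\begin{theorem}\label{thm:types}
For $t,t'\in[0,1]^{\tP}$ the following are equivalent.
\begin{enumerate}
\item The normal forms $\bar t$ and $\bar t'$ agree.
\item The transfer map $\theta_{t,t'}$ preserves faces.
\item The combinatorial type is constant along some path from $t$ to $t'$.
\item The number of facets is constant along some path from $t$ to $t'$.
\end{enumerate}
\end{theorem}

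In the bounded case $l_p$ never vanishes. Then (1) says that $t_p$ and $t'_p$ have the same type whenever $k_p(t)\ge2$.

For the proof, call a change of a single coordinate $t_p$ an \emph{elementary move} in each of the following cases:
\begin{itemize}
\item[(a)] the old and the new value lie in $(0,1)$;
\item[(b)] $l_p(t)=0$, and the old and the new value lie in $[0,1)$;
\item[(c)] $k_p(t)=1$.
\end{itemize}

\begin{lemma}\label{lem:moves}
The transfer map of an elementary move preserves faces. Two parameters are connected by elementary moves if and only if their normal forms agree.
\end{lemma}

\begin{proof}
A move (a) does not change any $E_t(x)$. The same is true for (b): by \eqref{eq:kl} and downward induction, all elements above $p$ become idle during pruning, so \eqref{eq:bal} at $p$ just says that $e_p$ is present. In both cases Proposition~\ref{prop:prune} applies. For (c) the transfer map is linear by Lemma~\ref{lem:fibre}.

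Moves (a) and (b) lead from $t$ to $t^\flat$, and moves (c) lead on to $\bar t$. It remains to see that moves preserve $\bar t$. Moves (a) and (b) do not even change $t^\flat$. Let $s$ arise from $t$ by a move (c) at $q$, and suppose $s^\flat_p\ne t^\flat_p$ for some $p\ne q$. Then $t_p>0$, $p<q$, and all elements above $p$ other than $q$ have parameter $1$. By \eqref{eq:kl}, $k_p(t)\le k_q(t)=1$. Thus $s^\flat$ and $t^\flat$ differ only in coordinates with $k_p(t)=1$, and for these $k_p(t^\flat)=1$. Hence $s^\flat$ and $t^\flat$ have the same numbers $k_p$, and $\bar s=\bar t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:types}]
Elementary moves can be carried out continuously. So (1) implies (2) and (3) by Lemma~\ref{lem:moves}. Clearly (3) implies (4).

Assume (4). Let $s$ be a point of the path and $s'$ a point of the path close to $s$. For each $p$, either $s'_p=s_p$ or $s'_p\in(0,1)$. Pass from $s$ to $s'$ one coordinate at a time. By Corollary~\ref{cor:N}, each step is elementary or strictly increases $N$. As $N(s)=N(s')$, all steps are elementary. So the normal form is locally constant along the path, and (1) follows.

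Assume (2). By Lemma~\ref{lem:moves} we may replace $t,t'$ by their normal forms. Then $t_p>0$ implies $k_p(t)\ge2$, and $t_p=\frac12$ implies $l_p(t)\ge1$; likewise for $t'$. Suppose $t\ne t'$, and let $p$ be minimal with $t_p\ne t'_p$. Then $k_p(t)=k_p(t')\ge2$. After possibly exchanging $t$ and $t'$, we are in one of two cases.
\begin{itemize}
\item If $t_p<1=t'_p$, choose different $t$-chains $\Fc_1,\Fc_2$ ending at $p$.
\item If $t_p=\frac12$ and $t'_p=0$, choose different $t$-chains $\Fc_1,\Fc_2$ that pass through $p$ and agree from $p$ upwards.
\end{itemize}
By Theorem~\ref{thm:facets} there are points $x^1,x^2$ with $E_t(x^j)=E(\Fc_j)$. Every arc of $T(x^j)\setminus E(\Fc_j)$ ends in $q^-$ for an idle element $q$ of $E(\Fc_j)$. We now prune $T(x^j)$ with respect to $t'$.

In the first case, $e_p$ is the only inner arc, and no arc ends in a marked element. Since $t'_p=1$, every unmarked element becomes idle, and $E_{t'}(x^j)=\{e_p\}$.

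In the second case, let $E'$ be the common part of the sets $E(\Fc_j)$ from $p^+$ upwards, and let $S$ be the set of elements of the chains strictly above $p$. By downward induction, every unmarked $q\notin S$ becomes idle. Indeed, $e_q\notin T(x^j)$. A surviving arc out of $q^+$ ends at an element of $S$, so it lies in $E'$. This forces $q=p$, where $t'_p=0$. Hence $E_{t'}(x^j)$ is the largest $t'$-balanced subset of $E'$.

In both cases $E_{t'}(x^1)=E_{t'}(x^2)$, although $E_t(x^1)\ne E_t(x^2)$. By Proposition~\ref{prop:prune} this contradicts (2).
\end{proof}

\subsection{The Number of Types}
Let $R=\{p\in\tP:k_p(\one)\ge2\}$ and $\rho=|R|$. For regular marked posets, \cite[Corollary~2.13]{FFLP} bounds the number of combinatorial types by $3^\rho$.

\begin{theorem}\label{thm:number}
If $\rho\ge1$, the polyhedra $\OO_t$ have at most $2\cdot3^{\rho-1}$ combinatorial types. For every $\rho\ge1$, some bounded regular marked poset attains this bound.
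\end{theorem}

\begin{proof}
By Lemma~\ref{lem:moves}, only the types of the $t_p$ with $p\in R$ matter. Let $p$ be maximal in $R$. By \eqref{eq:kl} all its upper covers are marked, so there is at most one. If there is none, types $0$ and $*$ at $p$ are related by a move (b). If there is one, then $l_p=1$, and types $0$ and $1$ give isomorphic polyhedra by Lemma~\ref{lem:fibre}. This proves the bound.

For sharpness, take elements $a,b,c$ marked $0,1,2$ and an unmarked element $q\prec c$. Add unmarked elements $p_1,\dots,p_{\rho-1}$, each covered by $b$ and by $q$. Put $d_i=(\rho+1)5^i$. Attach $d_i+1$ new unmarked lower covers to $p_i$ and two to $q$, each of them covering only $a$. This marked poset is bounded and regular, with $R=\{p_1,\dots,p_{\rho-1},q\}$.

Give the new elements parameter $0$. Then $k_{p_i}=d_i+1$, and $l_{p_i}$ is $2$ for $t_q=0$ and $3$ for $t_q=\frac12$. Apart from the constant number of facets given by the covers of $a$, the count in Corollary~\ref{cor:N} yields
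\begin{align*}
 3\rho+\textstyle\sum_i\varepsilon_id_i&\quad\text{with }\varepsilon_i\in\{1,2,3\},&&\text{if }t_q=0,\\
 4\rho+\textstyle\sum_i\varepsilon_id_i&\quad\text{with }\varepsilon_i\in\{1,3,4\},&&\text{if }t_q=\tfrac12
\end{align*}
facets. The three values of $\varepsilon_i$ correspond to the three types of $t_{p_i}$. The residue modulo $\rho+1$ distinguishes the two lines, and expansion in base $5$ then determines the $\varepsilon_i$. So $2\cdot3^{\rho-1}$ different facet numbers occur.
\end{proof}

\subsection{Coincidences between Normal Forms}
As the last proof shows, different normal forms can have the same combinatorial type. For comparable parameters of a bounded marked poset, Theorem~\ref{thm:HL} below decides when this happens. In general, an efficient criterion would solve the graph isomorphism problem.

\begin{proposition}\label{prop:GI}
Graph isomorphism reduces in polynomial time to deciding, for a bounded regular marked poset and $t,t'\in\{0,\frac12\}^{\tP}$, whether $\OO_t$ and $\OO_{t'}$ are combinatorially equivalent.
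\end{proposition}

\begin{proof}
After adding three vertices adjacent to all others, we may assume that our graphs are connected with all degrees at least $3$. For such a graph $\Gamma$, let $P_\Gamma$ have elements $a_0,\dots,a_3$ marked $0,\dots,3$. Its unmarked elements are the vertices $v$ and edges $e$ of $\Gamma$, with $a_0\prec v\prec a_2$, $a_1\prec e\prec a_3$, and $v\prec e$ for $v\in e$. This marked poset is regular. Let $Q_\Gamma$ and $Q^*_\Gamma$ be its polytopes for the constant parameters $0$ and $\frac12$. The family of $P_\Gamma\sqcup P_{\Gamma'}$ contains $Q_\Gamma\times Q^*_{\Gamma'}$ and $Q^*_\Gamma\times Q_{\Gamma'}$. These are equivalent if $\Gamma\cong\Gamma'$.

For the converse, let $\Delta(Q)$ be the graph on the facets of $Q$ in which disjoint facets are adjacent. It turns products into disjoint unions. Naming facets by their equations, the edges of $\Delta(Q_\Gamma)$ are
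\begin{gather*}
 \{x_v=0,\ x_v=2\},\qquad\{x_e=1,\ x_e=3\},\\
 \{x_v=2,\ x_e=1\},\qquad\{x_v=x_e,\ x_v=0\},\qquad\{x_v=x_e,\ x_e=3\}\qquad(v\in e).
\end{gather*}
This graph is connected. Its nodes of degree $2$ are the facets $x_v=x_e$. Each has one neighbour $x_v=0$ of degree at least $4$ and one neighbour $x_e=3$ of degree $3$. So $\Delta(Q_\Gamma)$ determines $\Gamma$.

The transfer map sends the facet of $Q^*_\Gamma$ given by a chain into the facet of $Q_\Gamma$ given by the last covering relation of that chain. This map on facets is surjective but not injective, and facets with disjoint images are disjoint. Hence $\Delta(Q^*_\Gamma)$ is connected and has more nodes than $\Delta(Q_\Gamma)$. An equivalence of the two products must therefore match the component $\Delta(Q_\Gamma)$ with $\Delta(Q_{\Gamma'})$, which gives $\Gamma\cong\Gamma'$.
\end{proof}

\section{Face Numbers and the Hibi--Li Inequalities}\label{sec:HL}

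Write $t\sqsubseteq t'$ if, for every $p$, the type of $t_p$ is at most that of $t'_p$ in the order $0<1<*$.

\begin{theorem}\label{thm:HL}
Let $(P,\lambda)$ be bounded and $t\sqsubseteq t'$. Then $f_i(\OO_t)\le f_i(\OO_{t'})$ for all $i$. If the two polytopes have equally many facets, they are combinatorially equivalent.
\end{theorem}

For characteristic functions of order ideals of $\tP$, the inequality is \cite[Theorem~8.1]{Fou26}. For changes to type $*$ it is \cite[Corollary~3.10]{FFLP}. The decomposition and the count below follow \cite[Lemmas~4.1 and~4.3]{Fou26}. They require a transversality statement, which we obtain for arbitrary parameters by cutting at a level in $\hO$. This replaces the clipping argument of \cite[Section~5]{Fou26}.

\begin{proof}
We may assume that $(P,\lambda)$ is regular and that only $\tau=t_p$ changes, either within a type, or from type $0$ to $1$, or from $1$ to $*$. If the number of facets is unchanged, then by Corollary~\ref{cor:N} the step is elementary or goes from $0$ to $1$ with $l_p=1$. Lemmas~\ref{lem:fibre} and~\ref{lem:moves} show that the combinatorial type is unchanged. It remains to prove the inequality.

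By \eqref{eq:fibre}, $\OO_t$ projects onto the polytope $B=\{z\in D:L(z)\le U(z)\}$ for every $\tau$. Fix a non-empty face $G$ of $B$. We count the faces of $\OO_t$ whose relative interior projects into $\relint G$. The function $U-L$ is concave and non-negative, so it vanishes on $G$ or is positive on $\relint G$. In the first case there is exactly one such face, of dimension $\dim G$, for every $\tau$.

In the second case, partition $\relint G$ into \emph{$L$-cells} according to the set of forms attaining the maximum $L$, and likewise into \emph{$U$-cells}. Call a non-empty intersection of an $L$-cell and a $U$-cell a \emph{mixed cell}. All these sets are convex and relatively open, and we measure codimension in $G$. One of the faces to be counted is the full preimage of $G$. By inspection of the tight inequalities in \eqref{eq:fibre}, the others correspond, with the same dimensions, to the following sets:
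\[
\begin{array}{c|cc}
 \text{type of }\tau&\text{lower faces}&\text{upper faces}\\\hline
 0&L\text{-cells}&U\text{-cells}\\
 1&\relint G&\text{mixed cells}\\
 *&L\text{-cells}&\text{mixed cells}
\end{array}
\]
Since some $L$-cell is open in $G$, only the step from $0$ to $1$ needs an argument.

We claim that a mixed cell $\alpha\cap\beta$ has codimension $\operatorname{codim}\alpha+\operatorname{codim}\beta$. Take $\tau=0$, let $F$ be the full preimage of $G$, and choose $x$ with $\varphi_t(x)\in\relint F$. Then $m_p(x)<x_p$, so
\[
 \hat x_{q^\pm}\le m_p(x)<\hat x_{r^\pm}\qquad\text{whenever }q<p<r.
\]
Also, $\hat x$ is constant on the components of $E(F)$. A vector in $\dir\widehat F$ therefore stays in $\dir\widehat F$ when we set it to zero at all nodes where $\hat x>m_p(x)$. Projecting, we find for each $v\in\dir G$ a vector in $\dir G$ that agrees with $v$ below $p$ and vanishes above $p$. So the linear forms in the coordinates below $p$ and those in the coordinates above $p$ restrict to subspaces of $(\dir G)^*$ that meet only in $0$. The first contains the annihilator of $\dir\alpha$, and the second that of $\dir\beta$. This proves the claim.

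Every $L$-cell or $U$-cell of codimension $j>0$ contains a mixed cell of codimension $j$. By the claim, the other cell defining this mixed cell is open. The mixed cells obtained in this way are thus distinct, which proves the inequality in codimension $j$.

For codimension $0$, form the bipartite graph whose nodes are the open $L$-cells and $U$-cells, and whose edges are the open mixed cells. It has no isolated node. Any two open mixed cells are joined by a path in $\relint G$ avoiding the mixed cells of codimension at least $2$. By the claim, a mixed cell of codimension $1$ lies in an open $L$-cell or $U$-cell, which also contains the open mixed cells on its two sides. So the graph is connected, and it has at most one more node than it has edges. The lower face $\relint G$ makes up for this difference.
\end{proof}

\begin{remark}
Boundedness is necessary. For $a\prec q_1,q_2\prec p$ with only $a$ marked, $\OO_\zero$ has four facets and $\OO_\one$ has three.
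\end{remark}

\begin{corollary}
Let $(P,\lambda)$ be bounded, and let $s$ be the number of coordinates of $t$ in $(0,1)$. Then
\[
 f_i(\OO_\zero)\le f_i(\OO_t)\le 2^sf_i(\OO_\one)\qquad\text{for all }i.
\]
For every $s$, the factor $2^s$ is optimal already for $i=0$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:survive} injects the $i$-faces of $\OO_t$ into the disjoint union of the sets of $i$-faces of $2^s$ polytopes $\OO_u$ with $u\sqsubseteq\one$. Both bounds now follow from Theorem~\ref{thm:HL}.

For optimality, let $q_j$ lie between elements marked $0$ and $j+1$, for $1\le j\le d$. Let $p$ cover all $q_j$ and an element marked $1$, and let $p$ be covered by an element marked $d+2$. The parameters $t_{q_j}$ have no effect, and we set them to $0$. Then $B=\prod_j[0,j+1]$ and $L=\max(1,z_1,\dots,z_d)<U=d+2$. Let $V$ be the total number of zero-dimensional $L$-cells in the faces of $B$. The polytope has $2V$ vertices for $t_p=\frac12$, and $V+2^d$ for $t_p=1$.

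For each $j$, the points with $z_j=j+1$ and $z_i\in\{0,\min(i,j)+1\}$ for $i\ne j$ are such cells. Hence $V\ge d\,2^{d-1}$, and the ratio tends to $2$ as $d\to\infty$. Disjoint unions of $s$ copies give ratios tending to $2^s$.
\end{proof}

\section{Lattice Points and Ehrhart Equivalence}\label{sec:lattice}

We finish by showing that the Ehrhart equivalence found in \cite{FFLP} extends to no further members of the family, apart from translates.

\begin{theorem}
Let $(P,\lambda)$ be bounded with integral marking. Then $|\OO_t\cap\Z^P|\le|\OO_\zero\cap\Z^P|$ for all $t\in[0,1]^{\tP}$, and the following are equivalent.
\begin{enumerate}
\item Equality holds.
\item For each $p$ with $0<t_p<1$, the function $t_pm_p$ is an integer constant on $\OO_\zero$.
\item $\OO_t$ is a lattice translate of $\OO_u$ for some $u\in\{0,1\}^{\tP}$.
\item $|j\OO_t\cap\Z^P|=|j\OO_\zero\cap\Z^P|$ for all integers $j\ge1$.
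\end{enumerate}
\end{theorem}

\begin{proof}
For $u\in\{0,1\}^{\tP}$, the map $\varphi_u$ is positively homogeneous and permutes $\Z^P$. So (3) implies (4), which implies (1). If (2) holds, replacing the intermediate parameters by $0$ gives (3).

Let $\Lambda$ be the set of points of $\Z^P$ that agree with $\lambda$ on $P^*$. For $p\in\tP$ we have
\[
 \theta_{t,\one}(y)_p=y_p-(1-t_p)\,m_p(\psi_t(y)),
\]
and the last term depends only on the coordinates below $p$. Rounding down coordinatewise therefore gives a triangular bijection $g(y)=\lfloor\theta_{t,\one}(y)\rfloor$ of $\Lambda$. The polytope $\OO_\one$ is defined by non-negativity of the unmarked coordinates and by integer upper bounds for sums of them. So $g$ maps $\OO_t\cap\Lambda$ into $\OO_\one\cap\Lambda$, which proves the inequality.

Assume (1). For $w\in\OO_\one\cap\Lambda$, the point $z(w)=\theta_{t,\one}(g^{-1}(w))$ then lies in $\OO_\one$. It satisfies $z(w)\ge w$, and $z(w)_p-w_p$ depends only on the coordinates of $w$ below $p$. Suppose this difference is positive. Increase $w_p$ until the inequality of a chain through $p$ is tight. We obtain $w'\in\OO_\one\cap\Lambda$ such that $z(w')$ violates this inequality, a contradiction. So $z(w)=w$ for all $w$. This means that $\varphi_t(x)$ is integral for all $x\in\OO_\zero\cap\Lambda$, that is, $t_pm_p(x)\in\Z$ for all $p\in\tP$.

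Put $x^{\min}_q=\max\{\lambda(a):a\in P^*,\ a\le q\}$ and $x^{\max}_q=\min\{\lambda(a):a\in P^*,\ a\ge q\}$. The points $\min(x^{\min}+j\one,\,x^{\max})$ for $j=0,1,2,\dots$ lie in $\OO_\zero\cap\Lambda$. Along them, $m_p$ rises from its minimum on $\OO_\zero$ to its maximum in steps of at most $1$. If $m_p$ is not constant, it thus takes two consecutive integer values at lattice points, which forces $t_p\in\Z$. This proves (2).
\end{proof}

\end{document}
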